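# A short proof of the embedding theorem for selfadjoint operator spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Chatzinikolaou, Kakariadis, Kim and Paraskevas characterises embeddings of selfadjoint operator spaces by three extension properties and by the preservation of distances to the positive cones. We prove it in full by one cycle of implications, using only the scalar Hahn–Banach theorem, the GNS construction and linear algebra.

## 1. Introduction

A *selfadjoint operator space* is a closed subspace $E=E^*\subseteq B(H)$, with the inherited norms on $M_n(E)$ and cones $M_n(E)_+$. Positive maps are by definition selfadjoint. We write $\mathrm{CCP}(E,F)$ for the completely contractive completely positive maps from $E$ to $F$, and $Q_n(E)$ for the contractive positive functionals on $M_n(E)$. Such functionals are automatically CCP, so $Q_n(E)=\mathrm{CCP}(M_n(E),\mathbb C)$.

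Werner's unitisation [W1] is the space $E^\#=E\oplus\mathbb C$. A selfadjoint element $(x,a)\in M_n(E)\oplus M_n$ is declared positive when

$$
a\ge0\quad\text{and}\quad f(a_\varepsilon^{-1/2}xa_\varepsilon^{-1/2})\ge-1\quad\text{for all }\varepsilon>0,\ f\in Q_n(E),
\tag{W}
$$

where $a_\varepsilon=a+\varepsilon I_n$. Following [KKM], a completely isometric complete order embedding $\vartheta:E\to F$ is called an *embedding* if $\vartheta^\#=\vartheta\oplus\mathrm{id}:E^\#\to F^\#$ is a complete order embedding.

**Theorem** ([CKKP, Theorem A]). *Let $\vartheta:E\to F$ be a completely isometric complete order embedding of selfadjoint operator spaces. The following are equivalent.*

- (i) *$\vartheta$ is an embedding.*
- (ii) *For every $n$, each $f\in Q_n(E)$ equals $\tilde f\circ\vartheta^{(n)}$ for some $\tilde f\in Q_n(F)$.*
- (iii) *For every $k$, each $\phi\in\mathrm{CCP}(E,M_k)$ equals $\Phi\circ\vartheta$ for some $\Phi\in\mathrm{CCP}(F,M_k)$.*
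- (iv) *For every Hilbert space $K$, each $\phi\in\mathrm{CCP}(E,B(K))$ equals $\Phi\circ\vartheta$ for some $\Phi\in\mathrm{CCP}(F,B(K))$.*
- (v) *$\vartheta$ is a gauge maximal isometry: for every $n$ and $x\in M_n(E)_{sa}$,*
$$\operatorname{dist}(x,M_n(E)_+)=\operatorname{dist}(\vartheta^{(n)}(x),M_n(F)_+).$$

### Previous work

Werner [W2] characterised embeddings by the extension of CCP maps $M_n(E)\to M_k$. Ng [N] proved (i)⇔(iii), in a broader setting. Russell [R] proved (iv)⇔(v) by building an operator system unitisation for matrix gauge spaces. Dessi, Kakariadis and Paraskevas [DKP] proved (i)⇔(ii).

The simplest proof of the whole theorem that I know is the one in [CKKP], which joins these results by proving (i)⇔(v). It uses the following ingredients.

| Step | Ingredients |
|---|---|
| (i)⇒(ii), from [DKP] | Werner's inclusion $M_n(E)^\#\subseteq M_n(E^\#)$, and extension of states |
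| (ii)⇒(v)⇒(i) | A distance formula, proved by separation from a cone in $M_n(E)\oplus\mathbb C$ |
| (i)⇒(iii) | Werner's theorems that $E^\#$ is an operator system and that CCP maps have completely positive unitisations; Arveson's extension theorem |
| (iii)⇒(iv) | Compactness in the BW topology |
| (iv)⇒(i) | The Choi–Effros representation of $E^\#$; an adaptation of [CS, Theorem 2.25]; the equivalence (i)⇔(v) |

### What is new

The contribution is the proof. It uses nothing about $E^\#$ except the definition (W). It does not use the theorems of Werner, Choi–Effros, Arveson or Wittstock, matrix convex separation, or BW compactness. Two short lemmas, both proved in full, replace this machinery.

Lemma 1 writes each $f\in Q_n(E)$ as a vector functional of a CCP map. The key observation is that the doubling $x\mapsto x\oplus(-x)$ turns $f$ into the restriction of a state. Doubling destroys positivity, but a compression restores it. This gives (iii)⇒(ii) directly. The lemma is an ordered version of the Effros–Ruan factorisation [ER2, §2.3], which is usually proved by a minimax argument.

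Lemma 2 gives (v)⇒(iv), for all $K$ at once, by one scalar Hahn–Banach extension. Its statement is Russell's extension criterion [R]; compare also [EW]. Our proof adapts the tensor product proof of the Arveson–Wittstock theorem (see [ER1], [ER2, §4.1], [P]) to a one-sided gauge, so no unitisation has to be constructed.

Sections 2–4 contain the whole proof. Section 5 records some by-products.

## 2. The distance to the cone

Replacing $E$ by $\vartheta(E)$, we assume that $E\subseteq F\subseteq B(H)$ with $H\neq0$. Inner products are linear in the first variable. We identify selfadjoint functionals on a $*$-vector space with real-linear functionals on its selfadjoint part, and we apply Hahn–Banach on that part.

For $x\in M_n(E)_{sa}$, Russell's maximal gauge is

$$
d_E(x)=\operatorname{dist}(-x,M_n(E)_+)=\inf\{\|y\|: y\in M_n(E)_{sa},\ x\le y\}.
$$

Condition (v) says that $d_E=d_F$ on every $M_n(E)_{sa}$. The infimum formula shows that $d_E$ is sublinear, that $d_E(x)\le\|x\|$, and that $d_E(x)=0$ when $x\le0$. It also gives, for any scalar isometry $v\in M_{n,k}$,

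$$
d_E(x\oplus y)\le\max\{d_E(x),d_E(y)\},\qquad d_E(v^*xv)\le d_E(x).
\tag{1}
$$

For a selfadjoint linear map $\phi:E\to B(K)$ we have

$$
\phi\text{ is CCP}\iff \phi^{(n)}(x)\le d_E(x)I\quad\text{for all }n\text{ and }x\in M_n(E)_{sa}.
\tag{2}
$$

Indeed, if $\phi$ is CCP and $x\le y$, then $\phi^{(n)}(x)\le\phi^{(n)}(y)\le\|y\|I$. Conversely, the inequality gives $\phi^{(n)}(x)\le0$ for $x\le0$, and $\pm\phi^{(n)}(x)\le\|x\|I$ for selfadjoint $x$. The norm bound for a general $z$ follows on taking $x=\begin{pmatrix}0&z\\ z^*&0\end{pmatrix}$.

In the same way, a selfadjoint functional $f$ on $M_n(E)$ lies in $Q_n(E)$ exactly when $f\le d_E$. Here the norm bound for a general $z$ follows from $\operatorname{Re}f(z)=f(\operatorname{Re}z)$. By Hahn–Banach, a sublinear function is the maximum of the linear functionals below it. Hence

$$
d_E(x)=\max_{f\in Q_n(E)}f(x).
\tag{3}
$$

This is the distance formula of [CKKP]; see also [vD].

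## 3. Two lemmas

**Lemma 1.** *For each $f\in Q_n(E)$ there are a Hilbert space $K$ with $\dim K\le n$, a map $\phi\in\mathrm{CCP}(E,B(K))$ and a unit vector $\xi\in K^n$ such that*

$$
f(x)=\langle\phi^{(n)}(x)\xi,\xi\rangle\qquad(x\in M_n(E)).
\tag{4}
$$

*Proof.* Let $A=B(H\oplus H)$, and let $j:E\to A$ be the selfadjoint complete isometry $j(x)=x\oplus(-x)$. The function $\lambda(b)=\sup_{\|\zeta\|=1}\langle b\zeta,\zeta\rangle$ is sublinear on $M_n(A)_{sa}$. For $x\in M_n(E)_{sa}$, the operator $j^{(n)}(x)$ is unitarily equivalent to $x\oplus(-x)$, so

$$
f(x)\le\|x\|=\lambda(j^{(n)}(x)).
$$

Hahn–Banach gives a selfadjoint functional $\omega\le\lambda$ on $M_n(A)$ with $f=\omega\circ j^{(n)}$. It is a state, because $\omega(b)\le0$ for $b\le0$ and $\omega(\pm1)\le\pm1$.

The matrix units identify the GNS representation of $\omega$ with $\pi^{(n)}$, for a representation $\pi:A\to B(H')$. So $\omega(b)=\langle\pi^{(n)}(b)\xi,\xi\rangle$ for a unit vector $\xi\in(H')^n$. Put

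$$
K=\operatorname{span}\{\xi_1,\dots,\xi_n\},\qquad \phi(x)=P_K\,\pi(j(x))|_K.
$$

Then $\phi$ is a selfadjoint complete contraction satisfying (4).

Every vector of $K^m$ has the form $\alpha\xi$ with $\alpha\in M_{m,n}$. For $y\in M_m(E)_+$, equation (4) gives

$$
\langle\phi^{(m)}(y)\alpha\xi,\alpha\xi\rangle=f(\alpha^*y\alpha)\ge0.
$$

Thus $\phi$ is completely positive. ∎

**Lemma 2.** *Let $\phi:E\to B(K)$ be a selfadjoint linear map with $\phi^{(k)}(y)\le d_F(y)I$ for all $k$ and all $y\in M_k(E)_{sa}$. Then $\phi$ extends to a map $\Phi\in\mathrm{CCP}(F,B(K))$.*

*Proof.* Let $\overline K$ be the conjugate Hilbert space. Consider the algebraic tensor products

$$
W_E=\overline K\otimes E\otimes K\ \subseteq\ W_F=\overline K\otimes F\otimes K,
$$

with the involution $(\bar\xi\otimes x\otimes\eta)^*=\bar\eta\otimes x^*\otimes\xi$. For $x\in M_n(F)$ and $\xi\in K^n$, put $[x,\xi]=\sum_{i,j}\bar\xi_i\otimes x_{ij}\otimes\xi_j$. Then, for scalar matrices $\alpha$,

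$$
[x,\xi]^*=[x^*,\xi],\qquad [x,\alpha\eta]=[\alpha^*x\alpha,\eta],\qquad [x,\xi]+[y,\eta]=[x\oplus y,\xi\oplus\eta].
$$

*A sublinear function.* Every $u\in W_F$ has the form $[x,\xi]$: let $\xi$ list the vectors that occur in an expression for $u$. If $u=u^*$, we may replace $x$ by $\operatorname{Re}x$. For such $u$ define

$$
p(u)=\inf\{\|\xi\|^2:\ u=[x,\xi],\ x=x^*,\ d_F(x)\le1\},
$$

where all matrix sizes are allowed. Since $t[x,\xi]=[tx,\xi]=[x,\sqrt t\,\xi]$ for $t\ge0$, the function $p$ is finite and positively homogeneous, and

$$
p([x,\xi])\le d_F(x)\|\xi\|^2\qquad(x=x^*).
$$

It is subadditive by (1) and the direct sum identity above.

*Domination.* Define a selfadjoint functional on $W_E$ by $\ell(\bar\xi\otimes x\otimes\eta)=\langle\phi(x)\eta,\xi\rangle$. We claim that $\ell\le p$ on $(W_E)_{sa}$.

Let $0\ne u=[x,\xi]\in W_E$, where $x\in M_n(F)_{sa}$ and $d_F(x)\le1$. The Schmidt decomposition of $\xi\in\mathbb C^n\otimes K$ gives $\xi=v\eta$, where $v\in M_{n,k}$ is an isometry and $\eta_1,\dots,\eta_k\in K$ are linearly independent. Then $u=[y,\eta]$ with $y=v^*xv$.

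Applying functionals dual to the $\eta_r$ to the two outer tensor factors of $u$ recovers each entry of $y$. Since $u\in W_E$, these entries lie in $E$. The hypothesis and (1) now give

$$
\ell(u)=\langle\phi^{(k)}(y)\eta,\eta\rangle\le d_F(y)\|\eta\|^2\le\|\xi\|^2.
$$

This proves the claim.

*Extension.* By Hahn–Banach, $\ell$ extends to a selfadjoint functional $L\le p$ on $W_F$. In particular,

$$
L([x,\xi])\le d_F(x)\|\xi\|^2\qquad(x\in M_n(F)_{sa},\ \xi\in K^n).
\tag{5}
$$

For $x\in F_{sa}$, applying (5) to $\pm x$ gives $|L(\bar\xi\otimes x\otimes\xi)|\le\|x\|\|\xi\|^2$. By polarisation and linearity in $x$, the form $(\eta,\xi)\mapsto L(\bar\xi\otimes x\otimes\eta)$ is bounded for every $x\in F$. Hence

$$
\langle\Phi(x)\eta,\xi\rangle=L(\bar\xi\otimes x\otimes\eta)
$$

defines a selfadjoint linear map $\Phi:F\to B(K)$ that extends $\phi$. Inequality (5) says that $\Phi^{(n)}(x)\le d_F(x)I$, so $\Phi$ is CCP by (2). ∎

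## 4. Proof of the theorem

**(i)⇒(v).** Let $x\in M_n(E)_{sa}$ and $t\ge0$. By (W), the element $(-x,tI_n)$ is positive in $M_n(E^\#)$ exactly when $f(x)\le t$ for all $f\in Q_n(E)$. By (3), this means $d_E(x)\le t$. Likewise it is positive in $M_n(F^\#)$ exactly when $d_F(x)\le t$. So (i) gives $d_E(x)=d_F(x)$.

**(v)⇒(iv).** By (2) and (v), every $\phi\in\mathrm{CCP}(E,B(K))$ satisfies the hypothesis of Lemma 2.

**(iv)⇒(iii).** Take $K=\mathbb C^k$.

**(iii)⇒(ii).** Write $f\in Q_n(E)$ as in Lemma 1. Since $K$ is finite dimensional, $\phi$ has a CCP extension $\Phi$ to $F$. Then $x\mapsto\langle\Phi^{(n)}(x)\xi,\xi\rangle$ belongs to $Q_n(F)$ and extends $f$.

**(ii)⇒(i).** Here we argue as in [DKP]. Restriction maps $Q_n(F)$ onto $Q_n(E)$. So for selfadjoint $(x,a)\in M_n(E^\#)$, condition (W) is the same for $E$ as for $F$. ∎

## 5. By-products

Nothing in this section is used above.

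**Norm-preserving extensions.** By rescaling, (ii) is equivalent to extending all bounded positive functionals with the same norm. Similarly, (iv) is equivalent to extending all completely bounded completely positive maps with the same cb-norm.

**The isometric form of (i).** Embeddings are also defined by requiring $\vartheta^\#$ to be completely isometric. The two definitions agree because $E^\#$ is an operator system [W1]. This fact also follows from Lemma 1.

Let $\Theta$ be the direct sum of all CCP maps $E\to M_k$, $k\in\mathbb N$. By Lemma 1, a selfadjoint $y$ satisfies $f(y)\ge-1$ for all $f\in Q_n(E)$ exactly when $\Theta^{(n)}(y)\ge-I$. Conjugating by $a_\varepsilon^{1/2}$ and letting $\varepsilon\to0$, we see that (W) is equivalent to

$$
\Theta^{(n)}(x)+a\otimes I\ge0.
$$

This inequality includes the condition $a\ge0$, because the zero map is a summand of $\Theta$. The vector states of $B(H)$ also restrict to summands, so $(x,\mu)\mapsto\Theta(x)+\mu I$ is injective. It therefore identifies $E^\#$ with a concrete operator system.

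In such a system the norms and cones determine each other. Namely, $\|z\|\le1$ if and only if $\begin{pmatrix}1&z\\ z^*&1\end{pmatrix}\ge0$, and a selfadjoint $z$ is positive if and only if $\bigl\|\|z\|1-z\bigr\|\le\|z\|$. Thus the unital selfadjoint map $\vartheta^\#$ is completely isometric exactly when it is a complete order embedding.

**One level at a time.** Fix $n$. The same proof shows that the following are equivalent: $(\vartheta^\#)^{(n)}$ is an order embedding; (ii) holds for this $n$; (iii) holds for $k=n$; (v) holds for this $n$. Indeed, Lemma 1 gives $\dim K\le n$, and the proof of Lemma 2 uses its hypothesis only for $k\le\dim K$. Conditions (iii) and (v) pass from size $n$ to smaller sizes by padding with zeros.

**Extensions with a constant.** Suppose that $d_E\le c\,d_F$ on every $M_n(E)_{sa}$, where $c\geq1$. Let $\phi\neq0$ be a completely bounded completely positive map $E\to B(K)$. Lemma 2, applied to $\phi/(c\|\phi\|_{cb})$, gives a completely positive extension of $\phi$ with cb-norm at most $c\|\phi\|_{cb}$. This also gives a short proof of the second theorem of [CKKP], without its Krein–Šmulian argument.

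**Corollary** ([CKKP, Theorem B]). *Let $A=C^*(E)$. Every completely bounded completely positive map $E\to B(K)$ has a completely positive extension to $A$ in each of these cases:*

- (a) *$A$ is unital and $E_{sa}=\overline{E_+-E_+}$;*
- (b) *$E=\mathbb Cx$ with $x=x^*$.*

*Proof.* It suffices to find $c$ with $d_E\le c\,d_A$. The definition of $d_A$ gives $z\le d_A(z)1$ for selfadjoint $z$, so $\|z_+\|\le d_A(z)$.

(a) By the Cauchy–Schwarz inequality, a state that vanishes on $E_+$ vanishes on $AE_+$. The span of $AE_+$ is dense in $A$, so there is no such state. By compactness of the state space, some finite sum $e$ of elements of $E_+$ is strictly positive on every state. After scaling, $e\ge1$. Then $z\le d_A(z)(I_n\otimes e)$ for $z\in M_n(E)_{sa}$, so $c=\|e\|$ works.

(b) Let $z=a\otimes x$ with $a\in(M_n)_{sa}$. If $x\ge0$ or $x\le0$, then $z\le z_+\in M_n(E)$, so $c=1$ works. Otherwise put $m=\min\{\|x_+\|,\|x_-\|\}>0$. The spectrum of $z$ is the product of the spectra of $a$ and $x$, so $d_A(z)\ge\|z_+\|\ge m\|a\|$. Since $d_E(z)\le\|a\|\|x\|$, the constant $c=\|x\|/m$ works. ∎
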